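# Algebraic loss of synchrony in a two-dimensional lattice of identical oscillators with dilute frustrated couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square lattice of identical Kuramoto oscillators with couplings of both signs is released from a weakly perturbed synchronized state. Simulations by Juhász and Ódor [arXiv:2411.02171] suggested that the order parameter approaches its limit as $1/\ln t$, and that the limit is positive when negative bonds are rare. We solve the nonlinear dynamics, with proofs, in a dilute limit where the negative bonds form well-separated random defects. The order parameter decays as $t^{-\beta}$ and its fixed-point value is $L^{-2\beta}$, with no additive constant. Here $\beta=\rho P^2/16\pi$, where $\rho$ is the density of defects and $P>0$ their dipole moment. A density of order $1/\ln L$ is therefore the threshold for losing synchrony. The frequency variance is $\beta/2t^2$, the excess energy density is $\beta/2t$, and the dynamical exponent is $z=2$. For independent binary or Gaussian couplings we prove $z\ge2$, while the power law remains a conjecture.

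> A small cluster of repulsive bonds twists the phases around it in one of two opposite senses. We show that distant clusters choose their senses almost independently and then keep them. The twists spread diffusively, and each doubling of time adds the same amount to the variance of the phases. Synchrony thus decays as a power of time with a small exponent, which can be mistaken for a logarithmic approach to a positive limit.

## I. Introduction

The Kuramoto model [1] with identical frequencies and symmetric couplings is the gradient flow of the XY energy,

$$\dot\varphi_x=\sum_yK_{xy}\sin(\varphi_y-\varphi_x)=-\frac{\partial U}{\partial\varphi_x},\qquad U=-\sum_{\langle xy\rangle}K_{xy}\cos(\varphi_x-\varphi_y).\tag{1}$$

Couplings of both signs make its relaxation very slow. For all-to-all Gaussian couplings, Daido [2] observed an order parameter decaying as $1/\ln t$.

Juhász and Ódor [3] simulated the square lattice with independent Gaussian or $\pm1$ couplings. They described the order parameter at the fixed point and during relaxation by

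$$R(L)-R(\infty)\sim1/\ln L,\qquad R(t)-R(\infty)\sim1/\ln t.\tag{2}$$

Their extrapolated $R(\infty)$ grows as negative bonds become rarer, reaching $0.472(4)$ at concentration $0.1$. They also found a frequency variance close to $t^{-2}$, and dynamical exponents $1.88(8)$ and $1.84(7)$. We know of no derivation of the relaxation law in this setting.

The statics has a longer history. A frustrating bond produces a dipolar texture [4], provided, on the square lattice, that its coupling is below $-1$ [5]. Independent *quenched* dipoles turn long-range order into algebraic order [6]. This picture has been applied to random-bond ground states [7] and to noncollinear antiferromagnets [8]. In Eq. (1), however, the dipoles are dynamical variables with long-range interactions [9], and treating them as quenched is an assumption that has been questioned [10].

Here we derive the dipole picture from Eq. (1) for dilute defects, and obtain the relaxation laws with their exponents and amplitudes. The equations and the form of the initial state are those of Ref. [3]. The disorder differs in that the defects are kept apart.

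Section II defines the model and collects the tools. The results are derived in Sec. III and discussed in Sec. IV. Three appendices contain the nonlinear estimates.

## II. The model and methods

The lattice is periodic, with $N=L^2$ sites. The initial phases $\xi_x$ are independent and uniform on $[-\phi_0/2,\phi_0/2]$, and $\bar\xi$ is their spatial mean. The width $\phi_0>0$ is fixed and sufficiently small. Writing $\|f\|_N^2=N^{-1}\sum_xf_x^2$, we study

$$R=\Big|N^{-1}\sum_xe^{i\varphi_x}\Big|,\qquad\Omega=\|\dot\varphi\|_N^2,\qquad u=U/N,$$

so that $\dot u=-\Omega$. The relaxation time of a fixed point is $\tau_1=1/\lambda_1$, where $\lambda_1$ is the lowest eigenvalue of the Hessian orthogonal to uniform rotations.

All couplings are $+1$ except on *defects*, which are all of one of two types:

- **Pairs:** two opposite sides of a plaquette have $K=-1$. The couplings are then binary, $\pm1$.
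- **Single bonds:** one bond has $K=-J$, with any fixed $J>1$.

Each possible defect, of either orientation, is marked independently with probability $c_0$. A marked defect is kept if no other marked one lies within distance $M$. Let $\rho$ be the mean number of defects per site. We take the limit

$$M\to\infty,\qquad M^{-2-o(1)}\le c_0\le M^{-2},\qquad L\ge M^{25},\qquad\ln L=o(M^2\ln M).\tag{3}$$

This allows $\rho\ln L\to\infty$ together with $c_0M^2\to0$. In that case only a vanishing fraction of the marked defects is removed. Constants $C$ do not depend on $M$, $L$ or the positions of the defects.

Let $g=\nabla\varphi$ be the phase differences on the bonds $e$, and let $\Delta=-\nabla^*\nabla$. Define the polarization $p=F(g)$ by $F_e(x)=x-K_e\sin x$. On positive bonds $|F_e(x)|\le|x|^3/6$. Equation (1) is exactly $\dot\varphi=\Delta\varphi+\nabla^*p$, so

$$g=\nabla e^{t\Delta}\xi+\Gamma*F(g),\qquad\Gamma(t)=\nabla e^{t\Delta}\nabla^*,\tag{4}$$

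where $*$ is convolution in time. The operator $\Pi=\int_0^\infty\Gamma\,dt$ is the orthogonal projection onto gradients.

On $\mathbb Z^2$ and on the torus, the standard heat kernel bounds are

$$|(\nabla e^{t\Delta})_{ex}|\le\frac{Ce^{-|e-x|/\sqrt{1+t}}}{(1+t)^{3/2}},\qquad|\Gamma_{ee'}(t)|\le\frac{Ce^{-|e-e'|/\sqrt{1+t}}}{(1+t)^2}.\tag{5}$$

With $\langle x\rangle=1+|x|$, both $\int|\Gamma_{ee'}|dt$ and $\sup_tt|\Gamma_{ee'}|$ are thus at most $C\langle e-e'\rangle^{-2}$.

Let $d_e=1+\min(M,\text{distance from }e\text{ to the defects})$. A disc of radius $r$ contains at most $C(1+r^2/M^2)$ defects. Splitting the sum at $|e-e'|=d_e/2$ gives, for $0\le\alpha\ne2$ and $\alpha'=\min(\alpha,2)$,

$$\sum_{e'}|\Gamma_{ee'}(t)|\,d_{e'}^{-\alpha}\le\frac C{1+t}\Big[(d_e+\sqrt t)^{-\alpha'}+M^{-\alpha'}\Big].\tag{6}$$

We use the following standard facts.

- **Calderón–Zygmund bound** [11]. For $2\le q<\infty$, the map $f\mapsto\Gamma*f$ has norm at most $Cq$ on $L^q$ of time and bonds. Its Fourier multiplier is bounded by one, and its kernel satisfies Hörmander's condition in the parabolic metric.
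- **Maximal inequality** [12]. One has $\|\sup_t|e^{t\Delta}f|\|_2\le C\|f\|_2$.
- **Concentration** [13]. We use Hoeffding's inequality and the Efron–Stein inequality, $\operatorname{Var}f\le\frac12\sum_iE|f-f^{(i)}|^2$, where $f^{(i)}$ has the $i$th independent input resampled.
- **Finite propagation.** Bounded changes of the data beyond distance $r$ from $x$ change $\varphi_x(t)$ by at most $Ce^{Ct-r}$. This is Gronwall's inequality with an exponential weight.

## III. Analytical results

We begin with the constant that enters all the laws.

**Proposition 1.** *Consider one defect with horizontal bonds, centered at the origin of the infinite lattice. The synchronized state has exactly one unstable direction. The two orbits leaving it converge to stable fixed points $\pm\psi$. With $g^*=\nabla\psi$ and $p^*=F(g^*)$,*

$$|g_e^*|\le C\langle e\rangle^{-2},\qquad\psi_x=\frac{Px_1}{2\pi|x|^2}+O(|x|^{-2}),\qquad P=\sum_{e\ \rm horizontal}p_e^*>0.$$

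The proof is in Appendix A. Define

$$\beta=\frac{\rho P^2}{16\pi}.\tag{7}$$

**Theorem.** *The following hold in the limit (3).*

*(i) With probability tending to one, the trajectory converges to a stable fixed point with $L^2/C\le\tau_1\le CL^2$. The fixed-point order parameter satisfies*

$$E\,|R(L)-L^{-2\beta}|\le CM^{-1/2}.\tag{8}$$

*(ii) For every $t\ge M^{25}$,*

$$E\,\big|R(t)-\min(t,L^2)^{-\beta}\big|\le CM^{-1/2}.\tag{9}$$

*If instead $L\to\infty$ is taken first, then $R(t)=t^{-\beta}+O(M^{-1/2})$ for $t\ge M^{25}$ with $\ln t=o(M^2\ln M)$.*

*(iii) For $M^{25}\le t\le L^2/M$, in probability,*

$$\Omega(t)=\frac{\beta}{2t^2}[1+o(1)],\qquad u(t)-u(\infty)=\frac{\beta}{2t}[1+o(1)].\tag{10}$$

Since $L^{-2\beta}\ge M^{-o(1)}$, the errors in (8) and (9) are small relative to the main terms. In particular,

$$R(L)\to e^{-P^2s/8\pi}\quad\text{if}\quad\rho\ln L\to s\in[0,\infty].\tag{11}$$

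This limit is not an affine function of $1/s$, so no choice of constants in (2) reproduces it. It vanishes at $s=\infty$, although the concentration of negative bonds tends to zero.

The theorem rests on a superposition principle. Let $B_a$ be the set of bonds in the square of side $M/2$ centered at defect $a$. These squares are at least $M/5$ apart. Let $g^a$ and $p^a$ be $g^*$ and $p^*$ moved to $a$ and restricted to $B_a$, and set

$$W^a(t)=\int_0^te^{s\Delta}\nabla^*p^a\,ds.$$

**Proposition 2.** *For every arrangement of defects with separation at least $M$, there are independent fair signs $\sigma_a(\xi)$ and an event $\mathcal G$ of probability at least $1-C/L$ such that, uniformly for $M^{24}\le t\le\infty$,*

$$E\big[1_{\mathcal G}\|\varphi(t)-\bar\xi-\Phi(t)\|_N^2\big]\le M^{-3+o(1)},\qquad\Phi=\sum_a\sigma_aW^a.\tag{12}$$

*On $\mathcal G$ and for $t\ge M^3$, the trajectory stays in a convex set on which the Hessian of $U$ lies between $-\Delta/C$ and $-C\Delta$.*

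This is proved in Appendices B and C. Its last sentence gives the convergence and the bounds on $\tau_1$ in (i). We now deduce the rest of the theorem.

**The order parameter.** The vertical components of $p^*$ sum to zero by mirror symmetry. Hence, for a horizontal defect,

$$|\widehat{\nabla^*p^a}(k)|^2=[P+O(M^{-4})]^2k_1^2+O(|k|^3).$$

Let $\varepsilon_k=|k|^2+O(|k|^4)$ be the eigenvalues of $-\Delta$. For either orientation,

$$\|W^a(t)\|_2^2=\frac1N\sum_{k\ne0}|\widehat{\nabla^*p^a}(k)|^2\frac{(1-e^{-t\varepsilon_k})^2}{\varepsilon_k^2}=\frac{P^2}{8\pi}\ln\min(t,L^2)+O(1).\tag{13}$$

By (12), it suffices to evaluate $N^{-1}\sum_xe^{i\Phi_x}$. Equation (5) gives $|W^a_x|\le C\langle x-a\rangle^{-1}$, so flipping one sign changes this average by at most $C/L$. Given the defects, its variance is therefore $O(M^{-2})$. Its conditional mean is

$$N^{-1}\sum_x\prod_a\cos W_x^a.$$

Fix $x$. Except with probability $O(1/M)$, no defect lies within $\sqrt M$ of $x$. The product then equals $e^{-S/2}+O(M^{-2})$, where $S=\sum_{|a-x|>\sqrt M}(W^a_x)^2$. Translation invariance and (13) give

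$$ES=2\beta\ln\min(t,L^2)+O(M^{-2}\ln M).$$

The defect process has dependence range $2M$, so

$$\operatorname{Var}S\le CM^2\rho\sum_{|y|>\sqrt M}|y|^{-4}\le C/M.$$

This proves (8) and (9).

By finite propagation, $Ee^{i\varphi_x(t)}$ is the same for all $L\ge t^2$ up to $O(e^{-t})$, and the spatial average concentrates as $L\to\infty$. Applying the preceding calculation at $L=\lceil t^2\rceil$ completes (ii).

**Frequencies and energy.** Convexity lets us recover $\Omega$ from displacements. On $\mathcal G$, the function $\Omega$ is nonincreasing after time $M^3$. For $M^3\le s\le t'$, convexity also gives

$$\frac d{ds}\tfrac12\|\varphi(s)-\varphi(t')\|_N^2\le u(t')-u(s)\le-(t'-s)\Omega(t').$$

Integration gives the first inequality below, and monotonicity gives the second:

$$\Omega(t')\le\frac{\|\varphi(t')-\varphi(t)\|_N^2}{(t'-t)^2}\le\Omega(t).\tag{14}$$

Fix the ratio $t'/t>1$. Let $G$ be the Gram matrix of the vectors $W^a(t')-W^a(t)$, so that

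$$\|\Phi(t')-\Phi(t)\|_N^2=N^{-1}\sum_{a,b}\sigma_a\sigma_bG_{ab}.$$

For $1\ll t\ll L^2$, the Fourier sum for the diagonal converges to an integral:

$$G_{aa}\to\frac{P^2}{8\pi}\int_0^\infty(e^{-t\varepsilon}-e^{-t'\varepsilon})^2\frac{d\varepsilon}\varepsilon=\frac{P^2}{8\pi}\ln\frac{(t+t')^2}{4tt'}.$$

For any coefficients $c_a$, separation of the defects implies

$$\Big\|e^{M^2\Delta/2}\sum_ac_ap^a\Big\|_2\le CM^{-1}\|c\|_2.\tag{15}$$

Together with $\|e^{s\Delta}\nabla^*\|\le s^{-1/2}$, this gives $\|G\|\le CtM^{-2}$. The variance of the quadratic form over the signs is then at most

$$2N^{-2}\|G\|\operatorname{tr}G\le CM^{-4}t/L^2=o(\beta^2).$$

The number of defects concentrates at $\rho N$, and the error in (12) is $o(\beta)$. Therefore

$$\|\varphi(t')-\varphi(t)\|_N^2=2\beta\ln\frac{(t+t')^2}{4tt'}\,[1+o(1)].$$

Apply (14) on both sides of $t$ and then let $t'/t\to1$. This proves the first law in (10).

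Equations (12) and (14) also give $E[1_{\mathcal G}\Omega(t)]\le C\beta/t^2$ for all $t\ge M^{25}$. This controls the tail of $u(t)-u(\infty)=\int_t^\infty\Omega\,ds$, and the second law follows. ∎

The lower bound on the relaxation time needs no dilution. It follows from the usual spin-wave trial functions.

**Proposition 3.** *For arbitrary nearest-neighbor couplings, every local minimum of $U$ has*

$$\tau_1\ge\frac{L^2}{2\pi^2|u|}.\tag{16}$$

*Proof.* The Hessian form is $\sum_eK_e\cos g_e\,(\nabla v)_e^2$. Sum it over the four vectors $\cos(2\pi x_i/L)$ and $\sin(2\pi x_i/L)$, $i=1,2$. The result is $[2-2\cos(2\pi/L)]N|u|$. These vectors are orthogonal to constants, and their squared norms add up to $2N$. Hence $\lambda_1\le2\pi^2|u|/L^2$. ∎

Since $|u|\le N^{-1}\sum_e|K_e|$, a law $\tau_1\sim L^z$ requires $z\ge2$ in both ensembles of Ref. [3]. That work measures the time $\tau$ at which all frequencies fall below $\epsilon$, and extrapolates to $\epsilon=0$. At a nondegenerate minimum, $\tau/\ln(1/\epsilon)\to\tau_1$ for almost every initial state. Estimates below two can then only be effective exponents.

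## IV. Discussion

For dilute, separated defects, the single number $\beta$ determines the decay of the order parameter, the frequencies and the energy. The phases spread as $\sqrt{\ln t}$, which makes $R$ decay with a small exponent. The energy depends only on phase gradients and converges as $1/t$. This accounts for the coexistence of slow and fast observables noticed in Ref. [3].

A power law can also produce an apparent remanence. If $R=R_0L^{-2\beta}$ is plotted against $1/\ln L$, its tangent at size $L$ has intercept

$$R(L)\,(1-2\beta\ln L).$$

This is positive whenever $2\beta\ln L<1$, although the true limit is zero.

The theorem has definite limits. It does not cover independent $\pm1$ or Gaussian couplings. These contain arbitrarily large frustrated clusters, and an isolated $-1$ bond is exactly marginal. It does not reach arbitrarily late times in an infinite system of fixed density, where rare regions may reverse dipoles. Finally, we have not quantified the admissible $\phi_0$ or optimized the powers of $M$.

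We conjecture that the power law extends to the ensembles of Ref. [3] in the range where $\Omega\sim t^{-2}$. Eliminating $\beta$ between (9) and (10) suggests a test with no adjustable parameter:

$$-\frac{d\ln R}{d\ln t}\simeq2t^2\,\Omega(t).$$

## Appendix A: A single defect

The negative bonds cross the mirror line $x_1=0$, and "odd" and "even" refer to reflection in this line. Let $\mathbb H=\{x_1>0\}$, and let $o\in\mathbb H$ be an endpoint of a negative bond. We use spaces $X$ and $Y$ of bond fields with norms

$$\|y\|=\sup_e\langle e\rangle^{3/4}|y_e|,\qquad\|f\|_Y=\sup_e\langle e\rangle^{9/4}|f_e|.$$

Then $Y\subset\ell^1$, the map $F:X\to Y$ is smooth, and (6) with $M=\infty$ gives $\|\Gamma(t)\|_{Y\to X}\le C(1+t)^{-3/2}$.

The Hessian at synchrony is $H_0=\nabla^*(1-V^0)\nabla$, with $V^0=1-K$. The lattice resistances between nearest and diagonal neighbors are $1/2$ and $2/\pi$ [14]. Thus $\Pi_{ee}=1/2$, and $\Pi_{ee'}=2/\pi-1/2$ for the two bonds of a pair.

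The nonzero eigenvalues of $\Pi V^0$ are therefore $4/\pi$ and $2-4/\pi$ for a pair, and $(1+J)/2$ for a single bond. Exactly one exceeds $1$ and none equals $1$. By the min–max principle, $H_0$ has exactly one negative eigenvalue, $-\nu$.

Its normalized eigenvector $\zeta=(\nu-\Delta)^{-1}\nabla^*V^0\nabla\zeta$ decays exponentially. It is odd, because $H_0\ge0$ on even functions. By Perron–Frobenius it can be taken positive on $\mathbb H$. We write $\zeta=\nabla^*j$ with $j=-\nu^{-1}K\nabla\zeta$.

We prove Proposition 1 together with the following robust version.

**Lemma 1.** *For every sufficiently small $\delta>0$ there is $\epsilon_0>0$ with this property. Let $y:[0,t_*]\to X$ be a continuous solution of $y=h+\Gamma*F(y)$, where*

$$\|h(t)\|\le\epsilon(t):=\epsilon_1(1+t)^{-1/2}+\epsilon_2\le\epsilon_0.$$

*Then there are a time $T\le t_*$ and a sign $\sigma$ such that:*

*(a) For $t\le T$, $\|y(t)\|\le C\epsilon(t)+C\delta e^{-\nu(T-t)/2}$, with $C$ independent of $\delta$.*

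*(b) For $t>T$, $\|y(t)-\sigma g^*\|\le C\epsilon(t)+C(1+t-T)^{-1/2}$ and $\sigma(j,y(t))\ge3\delta/4$.*

*(c) If $|(j,y(t))|\ge\delta/4$ at some $t<t_*-C$, then $T\le t+C$ and $\sigma$ is the sign of $(j,y(t))$.*

**1. Linear decay.** Let $H=\nabla^*(1-V)\nabla$, with $V\in Y$ and $1-\Pi V$ invertible on $\ell^\infty$. Suppose $H=H_0$ or $H\ge0$, and put $\Gamma^+(t)=\nabla e^{-tH}1_{[0,\infty)}(H)\nabla^*$. We claim

$$\|\Gamma^+(t)\|_{Y\to X}\le C(1+t)^{-3/2}.\tag{A1}$$

By (5), the Laplace transform $\hat\Gamma(r)$ differs from $\Pi$ by $O(r^{1/2})$, uniformly in its entries. Hence $\nabla(H+r)^{-1}\nabla^*=(1-\hat\Gamma V)^{-1}\hat\Gamma$ also differs from its limit by $O(r^{1/2})$. The contribution of $\zeta$, if present, is smooth at $r=0$. So

$$\int_0^\infty(e^{-rt}-e^{-2rt})\Gamma^+_{ee}(t)\,dt\le Cr^{1/2}.$$

The diagonal entries are nonnegative and nonincreasing, so they are at most $C(1+t)^{-3/2}$. Since $\Gamma^+$ is positive semidefinite, this bound extends to all entries, and thus to $\|V\Gamma^+\|_{Y\to Y}$.

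Duhamel's formula reads $\Gamma^+=\Gamma Q+\Gamma*V\Gamma^+$, where $Qf=f-(\nabla\zeta,f)j$ for $H_0$ and $Q=1$ otherwise. This gives (A1).

**2. Leaving synchrony.** Apply step 1 to $H_0$. With $f=V^0h+F(y)-V^0y$, the equation becomes

$$y=h+\theta\nabla\zeta+\Gamma^+*f,\qquad\dot\theta=\nu\theta+(\nabla\zeta,f),\qquad\theta(0)=0.\tag{A2}$$

Here $\|f\|_Y\le C(\epsilon+\|y\|^3)$ and $(j,y)=\theta+O(\epsilon)$.

Let $T$ be the first time at which $|\theta|=\delta$, or $t_*$ if there is none, and let $\sigma$ be the sign of $\theta(T)$. For $\epsilon_0\le\delta^3$, continuity gives $\|y\|\le C\delta$ up to $T$. Hence $\dot\theta=\nu\theta+O(\delta^3)$, which proves (c) for $t\le T$. For $t>T$, (c) will follow from (b).

Now solve for $\theta$ backwards:

$$\theta(t)=e^{-\nu(T-t)}\theta(T)-\int_t^Te^{-\nu(s-t)}(\nabla\zeta,f(s))\,ds.\tag{A3}$$

The kernels in (A1) and (A3) both map $b(t)=\epsilon(t)+\delta e^{-\nu(T-t)/2}$ to at most $Cb(t)$. Therefore $\sup\|y\|/b\le C+C\delta^2\sup\|y\|/b$, which proves (a).

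Consider two solutions that reach $\theta=\delta$, with bounds $\epsilon$ and $\epsilon'$. Extend both by zero to negative times and align their exit times. The cubic term has Lipschitz constant $C\delta^2$, so (A2) and (A3) give

$$\sup_{t\le0}\|y(T+t)-y'(T'+t)\|\le C[\epsilon(0)+\epsilon'(0)].\tag{A4}$$

**3. The escaping orbit.** For odd configurations, Eq. (1) preserves the condition $0\le\varphi\le\pi/2$ on $\mathbb H$. In that set it is cooperative, since $\cos(\varphi_y-\varphi_x)\ge0$ for neighbors in $\mathbb H$.

Start from $\eta\zeta$ with small $\eta>0$. The eigenvalue equation bounds the neighboring values of $\zeta$ by $C\zeta_x$. Thus $\dot\varphi_x(0)=\nu\eta\zeta_x+O(\eta^3\zeta_x^3)>0$ on $\mathbb H$, and the solution increases there for all time. Its energy starts below that of synchrony, so

$$\sum_{K_e=1}(1-\cos g_e)\le C.\tag{A5}$$

This solution has $h=\eta\Gamma(t)j$. It must reach $\theta=\delta$, since otherwise (a) would give $y\to0$, whereas $(j,y)\ge\eta$.

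Shift the exit time to zero and let $\eta\to0$. By (A4) and continuous dependence, the solutions converge to an increasing orbit whose gradient solves

$$y^u(t)=\int_{-\infty}^t\Gamma(t-s)F(y^u(s))\,ds.$$

For $t\ge0$ it has $(j,y^u)\ge\delta$. Its pointwise limit $\psi$ is a nonzero odd fixed point satisfying (A5). It is therefore not constant on $\mathbb H$, and the strong maximum principle gives $0<\psi<\pi/2$ there.

**4. The dipole.** By (A5), $g^*\in\ell^2$, and the fixed-point equation becomes $g^*=\Pi p^*$. For $\eta>0$, let

$$A=\sup_e\frac{|g_e^*|}{\langle e\rangle^{-2}+\eta}<\infty.$$

Using $\langle e\rangle\le\langle e'\rangle\langle e-e'\rangle$ gives $A\le C_r+CA\sum_{|e|>r}(g_e^*)^2$. Choose $r$ large and then let $\eta\to0$. This gives $|g_e^*|\le C\langle e\rangle^{-2}$ and $|p_e^*|\le C\langle e\rangle^{-6}$. The asymptotics of $\psi=(-\Delta)^{-1}\nabla^*p^*$ follows from that of the lattice Green function.

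To see that $P>0$, note that for $x\in\mathbb H$,

$$\sin\psi_y-\sin\psi_x\le\cos\psi_x\sin(\psi_y-\psi_x).$$

Sum over neighbors and use the fixed-point equation. This shows that $\sin\psi$ is superharmonic on $\mathbb H$, strictly so at $o$. It therefore dominates a positive multiple of the potential of opposite unit charges at $o$ and its mirror image. That potential decays as $1/x_1$ along the axis, so $P>0$.

**5. Stability.** Let $V^*=1-K\cos g^*=O(\langle e\rangle^{-4})$ and $H_*=\nabla^*(1-V^*)\nabla$. For $f=\sin2\psi$ we have the identity

$$\cos(\psi_y-\psi_x)(f_y-f_x)=\sin(\psi_y-\psi_x)(\cos2\psi_y+\cos2\psi_x).$$

Combined with the fixed-point equation, it gives

$$(H_*f)_x=2\sum_yK_{xy}\sin^2(\psi_y-\psi_x)\sin(\psi_x+\psi_y).$$

Bonds crossing the mirror contribute zero. Hence $H_*f\ge0$ on $\mathbb H$, and it is not identically zero. For finitely supported odd $v$,

$$\tfrac12(v,H_*v)=\sum_{x\in\mathbb H}\frac{(H_*f)_x}{f_x}v_x^2+\sum_{\langle xy\rangle\subset\mathbb H}\cos(\psi_x-\psi_y)f_xf_y\Big(\frac{v_x}{f_x}-\frac{v_y}{f_y}\Big)^2.$$

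By density and Fatou's lemma, the form is strictly positive for every odd $v$ with $0\ne\nabla v\in\ell^2$. For even $v$ this is immediate, since only bonds with positive coefficients contribute.

As $V^*$ is compact, $(v,H_*v)\ge2m\|\nabla v\|_2^2$ for some $m>0$. By the Fredholm alternative, step 1 applies to $H_*$. Moreover, for all sufficiently large centered squares $B$ and all $v$,

$$\sum_{e\in B}(1-V_e^*)(\nabla v)_e^2\ge m\sum_{e\in B}(\nabla v)_e^2.\tag{A6}$$

Otherwise, normalized counterexamples would have a weak limit $y$ that is a gradient, with $\|y\|_2\le1$ and $(y,V^*y)\ge1-m$. This contradicts the preceding bound.

**6. Capture.** By symmetry take $\sigma=1$. Since $|y^u_e|\le C\langle e\rangle^{-1}$, pointwise convergence implies $y^u(t)\to g^*$ in $X$. By (A4) and Gronwall's inequality, $y(T+t)-y^u(t)=O(\epsilon_0)$ up to any fixed time $t=T_1$.

For $t\ge T_2=T+T_1$, the difference $r=y-g^*$ solves

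$$r=h+h_2+\int_{T_2}^t\Gamma(t-s)\big[V^*r+O_Y(\|r\|^2)\big]ds,$$

where $h_2$ is the contribution of $F(y)-p^*$ before $T_2$. Given $\eta\ll\delta$, choose $T_1$ large and then $\epsilon_0$ small, so that

$$\|h_2(t)\|\le\min\big(\eta,\,C(1+t-T_2)^{-1/2}\big).$$

Convolution with (A1) preserves this majorant and $\epsilon(t)$ up to a constant. Resolve the linear term and absorb the quadratic one by continuity. This proves (b) and completes both proofs. ∎

## Appendix B: Selection of the dipoles

Set $t_0=M^{9/4}$ and $t_1=M^3$.

**Lemma 2.** *There are signs $\sigma_a$ and $\sigma'_a$, both odd functions of $\xi$, with the following properties.*

*(a) The sign $\sigma_a$ depends only on $\xi$ in the square of side $2M/3$ around $a$. Hence the $\sigma_a$ are independent and fair.*

*(b) The sign $\sigma'_a$ depends only on $\xi$ within distance $M^3$ of $a$, and $\Pr(\sigma'_a\ne\sigma_a)\le Ce^{-\nu\sqrt M/2}$.*

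*(c) For $t\le t_1$, $|g_e(t)|\le Cd_e^{-3/4}+C(1+t)^{-1/2}$.*

*(d) Let $\bar g=\sum_a\sigma'_ag^a$. With probability at least $1-1/L$, $\|g(t)-\bar g\|_\infty\le CM^{-5/4}\ln M$ throughout $[t_1/2,t_1]$.*

**1. Reduction to single defects.** Let $g^0$ solve (4) with the same $\xi$ but without defects. By (5) and continuity,

$$\|g^0(t)\|_\infty\le C\phi(t),\qquad\phi(t)=\phi_0(1+t)^{-1/2}.$$

Put $y=g-g^0$, and suppose that $|y_e|\le C_0d_e^{-3/4}$ up to some time at most $t_1$. The addition formula for the sine gives

$$y=\Gamma*[F(y)+f],\qquad|f|\le C(\phi d^{-3/2}+\phi^2d^{-3/4}),\qquad|F(y)|\le Cd^{-9/4}.$$

By (6), $|\Gamma*f|\le C\phi d^{-3/4}$. Also by (6), the part of $F(y)$ outside $B_a$ produces a field of at most $CM^{-2}\ln M$ inside $B_a$. Unfolded to $\mathbb Z^2$, the part inside $B_a$ produces at most $C|e-a|^{-2}\ln|e-a|$ outside it.

Thus $y1_{B_a}$ satisfies the hypothesis of Lemma 1, with $\epsilon_1=C\phi_0$ and $\epsilon_2=CM^{-5/4}\ln M$. For small $\phi_0$ and large $M$, that lemma bounds its norm independently of $C_0$. Outside the squares, $|y|\le C\phi d^{-3/4}+CM^{-2}\ln M$.

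For a suitable $C_0$ the assumed bound therefore improves itself, and it holds up to $t_1$. This proves (c). Let $T_a$ be the exit time of defect $a$, and define

$$Z_a(t)=\sum_{e\in B_a}j_eg_e(t)=(j,y1_{B_a})+O(\phi_0).$$

It remains to show that no defect lingers near synchrony. We prove

$$\Pr\big(|Z_a(t)|<\delta/2\big)\le Ce^{-\nu t/2}\qquad(t\le t_0).\tag{B1}$$

**2. Growth of any perturbation.** Let $H(t)$ be the Hessian along the trajectory. On vectors supported in the interior of $B_b$, we have $H(t)\ge-\nu-\gamma_b(t)$ with the following choice of $\gamma_b$:

- Before $T_b$, take $\gamma_b=C\max_{B_b}g_e^2$.
- For a bounded time after $T_b$, take $\gamma_b=C$.
- Afterwards take $\gamma_b=0$, by Lemma 1(b) and (A6).

Lemma 1(a) gives $\int_0^{t_0}\gamma_b\,dt\le C\ln M$.

Choose a partition $\chi_0^2+\sum_b\chi_b^2=1$ with gradients $O(1/M)$, where $\chi_b$ is supported inside $B_b$ and equals one on its inner half. The IMS localization formula [15] gives

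$$(v,Hv)=\sum_\chi(\chi v,H\chi v)+O(M^{-2})\|v\|_2^2.$$

The $\chi_0$ term is nonnegative. Hence $H(t)\ge-r(t)$, where $r$ is multiplication by $\nu+CM^{-2}+\sum_b\gamma_b\chi_b^2$.

Since $H$ is symmetric, conjugating it by $e^\alpha$ changes its quadratic form by $O(\|\nabla\alpha\|_\infty^2)$. Take $\alpha=\int_0^tr\,ds$, so that $|\nabla\alpha|\le CM^{-1}\ln M$. Differentiating $\|e^{-\alpha}v\|_2^2$ shows that every solution of $\dot v=-Hv$ obeys

$$\|v(t)\|_2\le e^{\nu(t-s)+M^{1/3}}\|v(s)\|_2\qquad(s\le t\le t_0).\tag{B2}$$

**3. Growth at an undecided defect.** Suppose $|Z_a(t)|<\delta/2$, so that $t\le T_a$. Let $v=\partial\varphi/\partial\xi_o$, with $o$ the distinguished site of defect $a$.

Let $\tilde v$ solve the linear equation on $\mathbb Z^2$ with the same initial value, the same coefficients in $B_a$, and coefficients one elsewhere. Its generator differs from $H_0$ by at most $\gamma_a\le C\delta^2$. Put $\tilde Z=(\zeta,\tilde v)$, and let $\tilde v^\perp$ be the component orthogonal to $\zeta$. Then

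$$\dot{\tilde Z}\ge\nu\tilde Z-\gamma_a\|\tilde v\|_2,\qquad\frac d{dt}\|\tilde v^\perp\|_2\le\gamma_a\|\tilde v\|_2.$$

For small $\delta$, these preserve the cone $\|\tilde v^\perp\|_2\le\tilde Z/\zeta_o$, which contains the initial value. Hence

$$\dot{\tilde Z}\ge(\nu-C\gamma_a)\tilde Z\ge\tfrac34\nu\tilde Z,\qquad\tilde Z(t)\ge M^{-C}e^{\nu(t-s)}\tilde Z(s).\tag{B3}$$

Only the defect bonds have negative coefficients. So, for a small fixed $\kappa>0$, the vector $w=e^{\kappa|x-a|}\tilde v$ satisfies

$$\frac d{dt}\|w\|_2^2\le\nu\|w\|_2^2+C\|\tilde v\|_2^2.$$

With (B3) this gives $\|w\|_2\le C\tilde Z$. Consequently, $\tilde v$ cut off outside $B_a$ solves the true linearized equation up to an error $Ce^{-\kappa M/4}\tilde Z$.

Duhamel's formula, (B2) and (B3) show that it differs from $v(t)$ by $o(1)\tilde Z(t)$. Therefore

$$\partial Z_a(t)/\partial\xi_o\ge\tfrac12\zeta_oe^{\nu t/2}\qquad\text{wherever }|Z_a(t)|<\delta/2.$$

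With the other initial phases fixed, $Z_a(t)$ can cross this band only upwards, hence only once. The corresponding values of $\xi_o$ form an interval of length at most $Ce^{-\nu t/2}$. This proves (B1).

**4. The signs.** Let $\sigma_a$ be the sign of $Z_a(\sqrt M)$, computed with $\xi$ set to zero outside the square in (a). Let $\sigma'_a$ be the sign of $Z_a(t_0)$, computed with $\xi$ set to zero beyond distance $M^3$. Ties are broken by the sign of $\xi_o$.

By finite propagation, each truncation changes $Z_a$ by $o(1)$. By Lemma 1(c), each sign equals the true exit sign unless the corresponding event in (B1) occurs. This proves (a) and (b).

Since $t_0\gg\ln L$, a union bound shows that all defects exit by time $t_0+C$ with signs $\sigma'_a$, with probability at least $1-1/L$. Lemma 1(b) and step 1 then give (d). ∎

## Appendix C: Late times

Put $\mu_e=d_e^{-2}$, $\bar p=F(\bar g)=\sum_a\sigma'_ap^a$ and $V=F'(\bar g)$. The field $V$ does not depend on the signs, vanishes outside the squares, and is $O(d^{-4})$. By (A6),

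$$H=\nabla^*(1-V)\nabla\ge-m\Delta.$$

Let $\Gamma^H=\nabla e^{-tH}\nabla^*$. Tile the torus by rectangular cells $Q$ with sides between $M$ and $2M$. Each cell has $\sum_{e\in Q}\mu_e\le C\ln M$.

**1. Linear stability.** The dipolar interaction has absolute sum of order $M^{-2}\ln L$, which need not be small. Nevertheless, we claim that the symmetric matrix

$$A_{ee'}=\int_0^\infty|\Gamma^H_{ee'}|\,dt+\sup_tt|\Gamma^H_{ee'}|$$

satisfies

$$\max_e\sum_{e'}A_{ee'}\mu_{e'}\le M^{o(1)}.\tag{C1}$$

On the time interval $[0,L^3]$ define

$$\|f\|_{q,1}^q=\sum_Q\Big(\sum_{e\in Q}\|f_e\|_{L^q}\Big)^q,$$

and define $\|f\|_{q,\infty}$ with a maximum in place of the inner sum. Multiplication by $V$ is bounded from the second norm to the first.

With $S=e^{M^2\Delta/2}$, the part $t>M^2$ of $\Gamma$ is $S\Gamma(t-M^2)S$. Heat smoothing gives

$$\|Sf\|_{L^q}\le CM^{-2+2/q}\|f\|_{q,1},\qquad\|Sf\|_{q,\infty}\le CM^{-2/q}\|f\|_{L^q}.$$

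By the Calderón–Zygmund bound, this part has norm at most $CqM^{-2}$ from $(q,1)$ to $(q,\infty)$. By (5), its entries within single squares contribute only $O(M^{-2})$. The part $t\le M^2$ has norm $O(1)$, and its entries between different squares contribute $O(M^{-2})$.

On the union of the squares we therefore have

$$\Gamma=\Gamma_{\rm in}+O(qM^{-2}),\qquad\Gamma_{\rm in}=\sum_a1_{B_a}\Gamma1_{B_a}.$$

On $B_a$, the inverse of $1-\Gamma_{\rm in}V$ is $1+\Gamma^{H_a}V$, where $H_a$ retains only $V1_{B_a}$. This inverse is bounded. Indeed, $\Gamma^{H_a}$ is positive semidefinite, so (A6) gives

$$\int|\Gamma^{H_a}_{ee'}|\,dt\le\tfrac12\int(\Gamma^{H_a}_{ee}+\Gamma^{H_a}_{e'e'})\,dt\le1/m.$$

Choose $q=M^2/C_1$ with $C_1$ large. The field $y=\Gamma^H*f$ solves $y=\Gamma*(f+Vy)$. A Neumann series gives $\|y\|_{q,\infty}\le C\|f\|_{q,1}$, first on the squares and then everywhere.

If $|f|\le\mu$, the right side is at most $CL^{5/q}\ln M=M^{o(1)}$, by (3). Also $\|\dot y\|_\infty\le C(1+\|y\|_\infty)$, so the $L^q$ bound gives the same bound on $\sup|y|$. Taking

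$$f_{e'}(s)=\mu_{e'}\operatorname{sgn}\Gamma^H_{ee'}(L^3-s)$$

proves the integral part of (C1). Times beyond $L^3$ are negligible because of the spectral gap.

For the other part, differentiating the resolvent identity gives

$$t\Gamma^H=(1+\Gamma^HV)*(t\Gamma)*(1+V\Gamma^H).$$

The outer factors have just been bounded. For the middle one, $\sum_{e'}\langle e-e'\rangle^{-2}\mu_{e'}\le M^{o(1)}$. This proves (C1).

**2. The forcing.** From now on, convolutions start at $t_1$. Put $y=g-\bar g$ and $n(y)=F(\bar g+y)-\bar p-Vy$. Equation (4) becomes

$$y=(1+\Gamma^HV)*(h+h')+\Gamma^H*n(y),\tag{C2}$$

where

$$h=\sum_a\sigma'_ah^a,\qquad h^a(t)=\int_0^t\Gamma(s)p^a\,ds-g^a,$$

$$h'(t)=\nabla e^{t\Delta}\xi+\int_0^{t_1}\Gamma(t-s)[p(s)-\bar p]\,ds.$$

The identity $g^*=\Pi p^*$, the bound $|p^*_e|\le C\langle e\rangle^{-6}$ and (5) give

$$\sup_{t\ge M^2}|h_e^a(t)|\le\frac C{(M+|e-a|)^2},\qquad|h_e^a(M^2)|\le CM^{-2}e^{-|e-a|/3M}.\tag{C3}$$

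Defects within distance $M^7$ of $e$ contribute $O(M^{-2}\ln M)$ to $h_e$. Divide the others into $O(M^4)$ classes, with independent signs in each class. Hoeffding's inequality bounds the contribution of a class by $CM^{-8}\sqrt{\ln L}$, except with probability $L^{-10}$.

Take a union bound over classes, bonds, and times up to $L^3$ with spacing $1/L$. Since $|\dot h|\le C$, and later changes are exponentially small,

$$\sup_{t\ge t_1}\|h(t)\|_\infty\le CM^{-2}\ln M\tag{C4}$$

with probability at least $1-1/L$.

Similarly, Hoeffding's inequality at dyadic times and the maximum principle give $\|\nabla e^{t\Delta}\xi\|_\infty\le C\sqrt{\ln L}/t$ for all $t\ge1$, with probability at least $1-1/L$. Let $\mathcal G$ be the event on which these two bounds and Lemma 2(d) hold.

On $\mathcal G$, split the integral in $h'$ at $t_1/2$. The first half is $O(M^{-2})$, by Lemma 2(c) and (6). The second half is $O(M^{-5/4}\ln^2M)$, by Lemma 2(d). For $t\ge2t_1$ the whole integral is also $O(t_1/t)$. Hence

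$$\|h'(t)\|_\infty\le M^{-5/4+o(1)}b(t),\qquad b(t)=\min(1,M^5/t)^{3/4}.\tag{C5}$$

**3. Nonlinear stability.** For $|y_e|\le\eta$, the Lipschitz constant of $n_e$ is at most

$$C(\eta+M^2\eta^2)\mu_e.\tag{C6}$$

Let $\tilde n$ be $n$ with its argument clipped at $\pm M^{-7/4}$. Its Lipschitz constant is at most $CM^{-3/2}\mu_e$. By (C1), the equation

$$\tilde y=(1+\Gamma^HV)*h+\Gamma^H*\tilde n(\tilde y)\tag{C7}$$

has a unique bounded solution for every choice of signs, and this solution is odd in the signs. On $\mathcal G$, (C4) gives $|\tilde y|\le M^{-2+o(1)}$, so the clipping is inactive.

Equation (C1) also shows that $|f|\le\mu b$ implies $|\Gamma^H*f|\le M^{o(1)}b$. For $s\ge t/2$, use the integral part of $A$. For $s\le t/2$, use its supremum part and $\int_0^tb\le4tb(t)$.

Subtract (C7) from (C2). As long as $|y|\le M^{-9/8}$, the constant in (C6) is at most $CM^{-1/4}\mu_e$, so the nonlinear term can be absorbed. With (C5) this gives

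$$\|y(t)-\tilde y(t)\|_\infty\le M^{-6/5}b(t).\tag{C8}$$

This improves the assumed bound on $y$, so it holds for all $t\ge t_1$. The trajectory thus stays in the convex set $\|\nabla\varphi-\bar g\|_\infty\le M^{-9/8}$. Together with (A6), this proves the last assertion of Proposition 2.

Define $\tilde p=\bar p$ before $t_1$, and $\tilde p=\bar p+V\tilde y+\tilde n(\tilde y)$ afterwards. On $\mathcal G$ we have $|p-\tilde p|\le Cb$ at all times. By (5), replacing $p$ with $\tilde p$ changes the phases by at most

$$C\int_0^t(t-s)^{-1/2}b(s)\,ds\le CM^{15/4}t^{-1/4}\le CM^{-9/4}\qquad(t\ge M^{24}).\tag{C9}$$

**4. Fluctuations of the correction.** Write $\tilde p=\sum_a\sigma_ap^a+p^{(0)}+p^{(1)}+p^{(2)}$, where

$$p^{(0)}=\sum_a(\sigma'_a-\sigma_a)p^a,\qquad p^{(1)}=V(1+\Gamma^HV)*h,\qquad p^{(2)}=(1+V\Gamma^H)*\tilde n(\tilde y).$$

All three are odd in $\xi$ and hence centered. We claim that for every deterministic bond field with $|f_e|\le1$, and every time $s$,

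$$E|(f,p^{(i)}(s))|^2\le NM^{-5+o(1)}.\tag{C10}$$

*The term $p^{(0)}$.* By Lemma 2(b), the covariance matrix of $\sigma'-\sigma$ has norm at most $CM^4e^{-\nu\sqrt M/2}$. This proves (C10) for $i=0$. It also shows that the covariance matrix of $\sigma'$ has norm at most two.

*The term $p^{(1)}$.* This is linear in the signs, so replace them by arbitrary coefficients $c_a$. We have

$$h(t)-h(M^2)=S\big(1-e^{(t-M^2)\Delta}\big)\Pi S\sum_ac_ap^a.$$

The operator $S$ has norm at most $CM^{-1}\sqrt{\ln M}$ from $\ell^2$ to the weighted space $\ell^2(\mu)$. Together with (15), the maximal inequality and (C3), this gives

$$\big\|\sup_{t\ge t_1}|h|\big\|_{\ell^2(\mu)}\le M^{-2+o(1)}\|c\|_2.$$

By (C1) and Schur's test, $A\mu$ has norm at most $M^{o(1)}$ on $\ell^2(\mu)$. Since $\sum_e\mu_e\le CNM^{-2}\ln M$, we obtain

$$|(f,p^{(1)})|\le\sqrt NM^{-3+o(1)}\|c\|_2.$$

This bounds the $\ell^2$ norm of the coefficients of the linear form. The covariance bound for $\sigma'$ now gives (C10).

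*The term $p^{(2)}$.* Flip one sign $\sigma'_a$, and use the norm $\sum_e\mu_e\sup_t|y_e|$. By (C3), the forcing $h$ changes by at most $M^{o(1)}$ in this norm. The explicit dependence of $\tilde n$ on the sign is confined to $B_a$, where $\sum_e\sup_t|\tilde n_e|\le M^{-3}$. By the symmetry of $A$,

$$\sum_e\mu_e\sup_t|(\Gamma^H*f)_e|\le M^{o(1)}\sum_e\sup_t|f_e|.$$

Equation (C7) therefore shows that $\tilde y$ changes by at most $M^{o(1)}$. Hence $p^{(2)}(s)$ changes by at most $M^{-3/2+o(1)}$ in $\ell^1$.

Now resample $\xi$ in one cell. This affects at most $C$ of the signs $\sigma_a$ and at most $CM^4$ of the signs $\sigma'_a$. By Lemma 2(b), the number of $\sigma'_a$ that actually change has bounded second moment. The Efron–Stein inequality over the $O(N/M^2)$ cells proves (C10).

**5. The phases.** Apply (C10) to plane waves. The formulas of Parseval and Minkowski give

$$E\Big\|\int_0^te^{(t-s)\Delta}\nabla^*p^{(i)}(s)\,ds\Big\|_N^2\le\frac{M^{-5+o(1)}}N\sum_{k\ne0}\frac1{\varepsilon_k}\le M^{-5+o(1)}\ln L\le M^{-3+o(1)}.$$

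Finally, $E\|e^{t\Delta}\xi-\bar\xi\|_N^2\le C/t$. Together with (C9), these bounds prove (12) at finite times. Fatou's lemma gives the case $t=\infty$. ∎
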